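# Bar–cobar Quillen equivalences over an arbitrary commutative ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a field of characteristic zero, Le Grignou showed that a twisting morphism α: C → P from a curved conilpotent cooperad to a dg operad induces a model structure on C-coalgebras, which is Quillen equivalent to P-algebras when α is Koszul. We extend this to arbitrary commutative rings, with no flatness or boundedness assumption. The verbatim extension is false, already for associative algebras over ℤ. The correct statement uses Cole's mixed model structure on algebras and a Poincaré–Birkhoff–Witt property of C. It applies to dg rings, to Eₙ- and E∞-algebras over any ring, and to every dg operad over a ℚ-algebra.

## 1. Previous results

Model structures on coalgebras that make bar–cobar duality a Quillen equivalence were constructed by Hinich [Hi], Lefèvre-Hasegawa [LH], Positselski [Po] and Vallette [Va]. Drummond-Cole and Hirsh [DH] treated arbitrary twisting morphisms in the augmented, weight-graded case. The most general results known to us are these.

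* **Le Grignou** [LG, Theorem 10 and §7]. Over a field of characteristic zero, or over any field for nonsymmetric operads, the projective model structure on P-algebras left-induces along the cobar functor Ω_α. The adjunction is a Quillen equivalence if α is Koszul.
* **Le Grignou and Roca i Lucio** [LR]. Over any field, the same holds for the universal twisting morphism of a *quasi-planar* cooperad. This means that the underlying graded cooperad is nonsymmetric, and the differential is nonsymmetric modulo a suitable filtration.

All of these results are over a field, as is the recent work [PRY]. Over a ring, Fresse [Fr] constructed bar–cobar resolutions under cofibrancy hypotheses. Hess, Kędziorek, Riehl and Shipley [HKRS] constructed model structures on coalgebras over a ring whose weak equivalences are detected on underlying complexes. Drummond-Cole and Hirsh [DH, Introduction] suggested that the Koszul duality model structures should also exist over a commutative ring, and left the question open. We address that question here.

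## 2. Setting and results

Let k be a commutative ring. Complexes are unbounded. An *h-equivalence* is a chain homotopy equivalence. *Split* always means split as a map of graded modules.

We use the constructions of [LG, §§2, 4], whose formulas make sense over k. As there, f∘(g;h) applies h to one input and g to the others in all possible ways, and f∘′h = f∘(id;h).

Let C = I ⊕ C̄ be a curved cooperad, so that

d_C² = (θ∘id − id∘(ε;θ))Δ and θd_C = 0.

We assume that C is *conilpotent* in the following sense. As a graded 𝕊-module, C̄ is a direct sum of pieces of weights 1, 2, …; the summand I has weight 0; and Δ and d_C do not increase total weight. In the settings of [LG] and [LR], such weights come from splitting the coradical filtration.

Put T = C∘(−). A *graded coalgebra* is a coalgebra over the comonad T. On it we write ϑ = (θ∘id)Δ, and we write Δ̄ for the component of Δ in C̄∘(−). A *C-coalgebra* is a graded coalgebra with a coderivation d such that d² = ϑ.

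A twisting morphism α: C → P gives an adjunction Ω_α ⊣ B_α.

* Ω_αD is P∘D, with the derivation extending d_D − (α∘id)Δ.
* B_αA is TA, with the coderivation d_C∘id + (id∘(ε;b))(Δ∘id), where b = d_Aε + γ(α∘id).
* Maps Ω_αD → A correspond to degree zero maps τ: D → A with

  R(τ) := d_Aτ − τd_D + γ(α∘τ)Δ = 0.

Let O be the cobar operad of C. It is free on s⁻¹C̄, and we call these generators *cobar vertices*. Let ι: C → O be the universal twisting morphism and φ: O → P the map classifying α. We write Ω and B for Ω_ι and B_ι. Thus Ω_α = φ_!Ω and B_α = Bφ^*.

**Definitions.**

1. A (co)operad is *graded-planar* if, after forgetting differential and curvature, it is the symmetrization of a nonsymmetric one (compatibly with weights, for C). Nothing is required of the differential.
2. A Schur functor ⊕ F(n)⊗_{𝕊ₙ}Y^{⊗n} with graded coefficients is *good* if ℚ ⊂ k, or if each F(n) has the form F₀(n)⊗k[𝕊ₙ].
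3. α is *Koszul* if each O(n) → P(n) is an 𝕊ₙ-equivariant h-equivalence. In the settings of [LG] this just says that φ is a quasi-isomorphism.
4. P is *admissible* if P-algebras have the *Hurewicz* model structure, whose weak equivalences are the h-equivalences and whose fibrations are the split surjections. This holds if ℚ ⊂ k or P is graded-planar (Proposition 4).
5. For graded modules Y and V, let χ: T(Y⊕V) → T(TY⊕V) be the coalgebra map with projection (T(pr_Y), pr_Vε). We call C *PBW* if there is a two-variable Schur functor M, with each M(−,V) good, and a map ρ: T(Y⊕V) → M(Y,V) induced by maps of coefficients, such that

   λ := ρχ : T(Y⊕V) → M(TY,V)

   is always an isomorphism.

Definition 5 is modelled on the freeness criterion of Dotsenko and Tamaroff [DT]. Cofree cooperads and the classical Koszul dual cooperads are PBW (§9).

For admissible P there is also the *mixed* model structure. Its weak equivalences are the quasi-isomorphisms and its fibrations are the split surjections. It is Quillen equivalent, by the identity functor, to the projective structure. Over a field the Hurewicz, mixed and projective structures coincide.

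**Theorem A.** *Let k be any commutative ring and α: C → P a twisting morphism with P admissible. Assume:*

* **(S)** *ℚ ⊂ k, or C is graded-planar;*
* **(F)** *k is a field, or C is PBW.*

*Then the following hold.*

1. *C-coalgebras have a model structure whose cofibrations and weak equivalences are created by Ω_α from the Hurewicz structure. Split injections are cofibrations, and the converse holds if the unit k → P(1) is split injective.*
2. *If α is Koszul, C-coalgebras also have a model structure created in the same way from the mixed structure. Its weak equivalences are the maps f such that Ω_αf is a quasi-isomorphism. For both structures, Ω_α ⊣ B_α is a Quillen equivalence.*
3. *If α is Koszul and C is PBW, both structures are right proper.*

For k a field, this contains the two results quoted in §1. It also removes the condition on the differential imposed in [LR].

**Corollary B.** *In each of the following cases, the coalgebras form a right proper model category, and bar–cobar is a Quillen equivalence with algebras up to quasi-isomorphism.*

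1. *Over any k: conilpotent dg coalgebras and nonunital dg algebras; curved conilpotent coalgebras and unital dg algebras.*
2. *Over any ℚ-algebra: conilpotent cocommutative coalgebras and dg Lie algebras; (curved) conilpotent Lie coalgebras and (unital) commutative dg algebras.*
3. *Coalgebras over the curved bar construction B_cP, and P-algebras. Here P is any dg operad if ℚ ⊂ k, and any graded-planar dg operad in general. The latter include nonsymmetric operads, the Barratt–Eccles operads Eₙ for 1 ≤ n ≤ ∞, and the Hadamard product P′⊗E∞ for every dg operad P′.*

**Theorem C (sharpness).**

* (a) *Over ℤ, no model structure on conilpotent coassociative dg coalgebras has the cobar quasi-isomorphisms as weak equivalences and makes the cobar functor left Quillen for the projective structure. So "mixed" cannot be replaced by "projective" in A(2).*
* (b) *The model structure in A(2) can fail to exist if α is not Koszul.*
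* (c) *It can fail to exist without (F).*
* (d) *It can fail to exist without (S), even over a field and with every C(n) free over k[𝕊ₙ].*

We do not know whether (F) is needed in A(1).

### Results used

A model structure on a locally presentable category is *accessible* if its factorizations can be given by accessible functors. The Hurewicz and projective structures on complexes are accessible [HKRS].

**Lifting** ([GKR, Theorem 2.6, Corollary 2.7], correcting [HKRS]). Work with locally presentable categories. An accessible model structure lifts along a right adjoint if and only if every map with the left lifting property against the lifted fibrations is a lifted weak equivalence. It lifts along a left adjoint if and only if every map with the right lifting property against the lifted cofibrations is a lifted weak equivalence. The lifted structures are accessible.

**Mixing** ([Co, Theorem 2.1]). Suppose two model structures on a category have weak equivalences W₁ ⊂ W₂ and fibrations F₁ ⊂ F₂. Then there is a model structure with weak equivalences W₂ and fibrations F₁.

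P-algebras are locally presentable, and so are C-coalgebras. Indeed, the latter category is built from graded modules by inserters and equifiers of accessible functors, so it is accessible [AR, 2.72, 2.76]. Its colimits are computed in graded modules.

## 3. Tools

The first two lemmas are forms of the classical perturbation lemma and tensor trick.

A *level grading* on a complex is an extra grading by integers ≥ 0 such that d raises the level by at most one. The component d⁺ that raises it by exactly one is again a differential.

**Lemma 1.** *For complexes over any ring:*

* (a) *If dh + hd − 1 is locally nilpotent for some h, the complex is contractible.*
* (b) *A level-preserving chain map that is an h-equivalence for d⁺ is an h-equivalence for d.*
* (c) *Base change along a split surjection preserves h-equivalences and quasi-isomorphisms.*

*Proof.* (a) The chain map dh + hd is invertible and null-homotopic.

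(b) Grade the cone by lowering the levels of the source by one. The top component of its differential is the cone differential for d⁺, so it has a contraction. The component h of level −1 of this contraction is still a contraction. Then dh + hd − 1 strictly lowers the level, and (a) applies.

(c) The new cone maps onto the old one by a split surjection with contractible kernel. ∎

**Lemma 2.** *Good functors preserve h-equivalences.*

*Proof.* If h is a homotopy between f and g, then Σ f^{⊗i}⊗h⊗g^{⊗(n−1−i)} is a homotopy between f^{⊗n} and g^{⊗n}. If ℚ ⊂ k, average it over 𝕊ₙ. ∎

**Disks.** For a graded module K, the *disk on K* is V = K ⊕ sK. It has square-zero operators ∂(sx) = x and σ(x) = sx, with ∂σ + σ∂ = 1.

Consider tensors with n ≥ 1 letters from V, built from operads or cooperads that are rational or graded-planar. Extend ∂ by the Leibniz rule. In the planar case, let H apply σ to the leftmost V-letter. In the rational case, let H be 1/n times the Leibniz extension of σ. Then

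∂H + H∂ = 1.  (1)

Both ∂ and H commute with operadic compositions and decompositions. In the planar case this is because those maps preserve the order of the letters.

Over a ring, a coalgebra need not have a well-behaved coradical filtration. We use instead the split injective map of graded coalgebras Δ: D → TD, together with the weights on TD. If x ∈ TD has weight w, then the TD-factors of each term of Δ̄x have total weight less than w.

**Lemma 3.** *Let D be a graded coalgebra and A a graded module. Given degree zero maps g: D → A and β: C̄∘A → A, there is a unique τ: D → A with τ = g + β(id∘τ)Δ̄.*

*Proof.* Write Φ(τ) for the right side. Let Φ′ be the corresponding operator for TD and gε. Since Δ is a coalgebra map, Φⁿ(τ) = Φ′ⁿ(τε)Δ.

By induction, the restriction of Φ′ⁿ(τ′) to weights less than n does not depend on τ′. So for each x, the value Φⁿ(τ)(x) is eventually independent of n and τ. Since Φ(τ)(x) involves only finitely many values of τ, the pointwise limit is a fixed point. It is the only one. ∎

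## 4. Algebras

**Proposition 4.** *If ℚ ⊂ k or P is graded-planar, then P is admissible, and every map of P-algebras factors as a split injective h-equivalence followed by a split surjection. For every admissible P, the projective and mixed structures exist, and all three structures are accessible.*

*Proof.* Let V be the disk on K. The coproduct A ⊔ (P∘V) is the coequalizer, in complexes, of

P∘(P∘A ⊕ V) ⇉ P∘(A ⊕ V).

Define the level as the number of letters from K. Then d⁺ = ∂, the part without V-letters is A, and H descends to the coequalizer. By (1) and Lemma 1(b), the split injection A → A ⊔ (P∘V) is an h-equivalence.

Given f: A → A′, take sK = A′ and extend the identity to a chain map V → A′. This gives the stated factorization. If f lifts against split surjections, it is a retract of the first factor, hence an h-equivalence. The lifting theorem gives admissibility.

Now let P be any admissible operad. A map that lifts against all surjections is a trivial Hurewicz cofibration, hence a quasi-isomorphism. So the projective structure exists, and mixing gives the mixed structure.

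One mixed factorization is a Hurewicz factorization. For the other, factor a map as a projective cofibration followed by a surjective quasi-isomorphism. Then factor the second map as a trivial Hurewicz cofibration followed by a split surjection. Both constructions are accessible. ∎

Under (S), the operad O is rational or graded-planar. So it is admissible, and the graded functor O∘(−) is good.

## 5. The cobar construction

**Proposition 5.** *If i: D → E is a split injection of C-coalgebras, then Ω_αi is a Hurewicz cofibration.*

*Proof.* Let p: A → A′ be a split surjective h-equivalence. As a complex, A = A′ ⊕ K with K contractible. Choose a contraction h of K with h² = 0, and extend it by zero on A′. Then hd_Ah = h.

A lifting problem consists of maps f: D → A and g: E → A′ with R(f) = 0, R(g) = 0 and pf = gi. Choose a graded map τ₀: E → A with τ₀i = f and pτ₀ = g. By Lemma 3 there is a unique τ with

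τ = τ₀ − h(d_Aτ₀ − τ₀d_E + γ(α∘τ)Δ).  (2)

Clearly pτ = g. Both τi and f solve the restriction of (2) to D, so τi = f.

It remains to show that R = R(τ) vanishes. We have pR = 0. The difference u = τ − τ₀ lands in the image of h, so h(d_Au − ud_E) = u. Hence (2) gives hR = 0, and therefore R = hd_AR.

Let F: P∘E → A be the graded algebra map extending τ. Then G = d_AF − Fd is a derivation along F that restricts to R on E, and d_AG + Gd = 0. On E this identity reads

d_AR + Rd_E = −γ(α∘(τ;R))Δ.

Applying h gives

R = −hγ(α∘(τ;R))Δ.  (3)

Equations (2) and (3) together form a single recursion as in Lemma 3, with target A ⊕ sA. Both (τ,R) and (τ,0) solve it. So R = 0. ∎

**Lemma 6.** *If α is Koszul, then ΩD → Ω_αD is an h-equivalence for every D.*

*Proof.* Let L be the cone of φ, with equivariant contraction h. The cone of our map is L∘D, with differential d_L∘id + id∘′d_D − t. Here t applies Δ̄ to one factor of D and then uses ι and the right O-action on L.

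The anticommutator of this differential with h∘id is 1 − u, where u = t(h∘id) + (h∘id)t. The operator u is natural in the *graded* coalgebra D. On L∘TD it strictly lowers the total weight of the TD-factors. Since L∘D → L∘TD is split injective, u is locally nilpotent on L∘D. Apply Lemma 1(a). ∎

**Lemma 7.** *Assume (S), and let α be Koszul. Then the counit Ω_αB_αA → A is an h-equivalence for every A.*

*Proof.* By Lemma 6 we may take α = ι. We adapt the classical argument [LV, 6.5.14]. The counit is a retraction of the chain map A → O∘C∘A. Define the level as the number of cobar vertices. By Lemma 1(b), it suffices to contract the complement of A for d⁺.

This complement is spanned by trees with N ≥ 1 vertices labelled by C̄. Each top vertex belongs either to O or to C, and all other vertices belong to O. The N-preserving part δ of d⁺ moves one top vertex from C to O.

On a fixed tree, δ is the differential of a nonempty tensor product of contractible two-term complexes, tensored with the labels. Let h be the contraction at the leftmost top vertex in the planar case, and the average over the top vertices in the rational case. It preserves N and weight.

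The rest of d⁺ raises N and does not raise weight. Since N is at most the weight, d⁺h + hd⁺ − 1 is locally nilpotent. Apply Lemma 1(a). ∎

## 6. Products with cofree coalgebras

In §§6–8 we assume (S) and (F). For a graded coalgebra E and a graded module V, let E⋉V be the equalizer, in graded modules, of

χ, T(Δ⊕id) : T(E⊕V) ⇉ T(TE⊕V).  (4)

It has projections π to E and ν to V.

**Lemma 8.** *The functors T and T² preserve this equalizer, and E⋉V is the product E × TV of graded coalgebras. If C is PBW, then ρ restricts to an isomorphism E⋉V ≅ M(E,V).*

*Proof.* A coalgebra map W → T(E⊕V) is a pair of linear maps to E and V. It equalizes (4) exactly when the first of these is a coalgebra map. So the product statement follows from the preservation statement.

Suppose k is a field. The maps (4) have the common retraction T(ε⊕id). Tensor powers preserve such equalizers: apply the retraction in all slots but one, and intersect the resulting subspaces. The functors C(n)⊗_{𝕊ₙ}(−) are exact. So T preserves equalizers of pairs with a common retraction, and hence so does T².

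Suppose C is PBW. Coassociativity gives χχ = T(Δ_{TE}⊕id)χ. By this and naturality, λ identifies (4) with the image under M(−,V) of the pair

Δ_{TE}, TΔ_E : TE ⇉ T²E.

That pair has the split equalizer E. So (4) has the split equalizer M(E,V), which every functor preserves. The identification is given by M(ε,V)λ = ρ. ∎

Let c be a coderivation of C and j: W → X a map of graded coalgebras. A *coderivation of type c along j* is a homogeneous map δ: W → X with Δδ = (c∘j + id∘(j;δ))Δ.

**Lemma 9.** *If X = E × TV, then δ ↦ (πδ, νδ) is a bijection from coderivations of type c along j to pairs consisting of a coderivation of type c along πj and a linear map W → V of the same degree.*

*Proof.* Let e be a symbol of the degree of δ. Extend the coalgebra structure of W to W ⊕ eW by Δ(ew) = (c∘id + id∘′e)Δw. Coderivations along j are exactly the extensions of j to coalgebra maps W ⊕ eW → X. Now use the universal property of the product. ∎

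## 7. Proof of Theorem A(1)

**Proposition 10.** *Every map f: D → E of C-coalgebras factors as a split injection followed by a map π such that Ω_απ is an h-equivalence.*

*Proof.* Let V be the disk on the graded module K = D, and put X = E⋉V. By Lemma 9, X has a unique coderivation d of type d_C with

πd = d_Eπ and νd = ∂ν + σνϑ.

By the curvature identities of C, both d² and ϑ are coderivations of type d_C², and dϑ = ϑd. Moreover πd² = πϑ and νd² = (∂σ + σ∂)νϑ = νϑ. So d² = ϑ, and X is a C-coalgebra.

Let i: D = K → V be the inclusion. Define a graded coalgebra map j: D → X by πj = f and νj = i + σid_D. Then πdj = πjd_D, and

νdj = i d_D + σiϑ = νjd_D.

By Lemma 9, dj = jd_D. The map j is split injective because pr_Kνj = id.

The maps (4) preserve the number of letters from K. Use this number as the level on X and on ΩX. By Lemma 9, d has components only of levels −1, 0 and 1, and d⁺ is the restriction of the Leibniz extension of ∂.

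The operator H commutes with (4), so it restricts to X. The part of X without V-letters is E. By (1), π: (X,d⁺) → (E,0) is an h-equivalence.

The top component of the differential of ΩX is id∘′d⁺. Lemmas 2 and 1(b) now show that Ωπ is an h-equivalence. By Proposition 5, ΩX and ΩE are Hurewicz cofibrant. Since φ_! is left Quillen, Ken Brown's lemma shows that Ω_απ is an h-equivalence. ∎

Suppose f has the right lifting property against the lifted cofibrations. By Proposition 5 it lifts against j, so it is a retract of π. Hence Ω_αf is an h-equivalence, and the lifting theorem gives the model structure.

For the converse statement on cofibrations, let Λ = k ⊕ ke be the commutative dg algebra with de = 1 and e² = 0. The P-algebra Ω_αD⊗Λ is contractible. If Ω_αf: Ω_αD → Ω_αE is a cofibration, the split injection Ω_αD → Ω_αD⊗Λ therefore extends over it. So Ω_αf is split injective. If k → P(1) splits, so does D → Ω_αD, and hence so does f. ∎

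## 8. Proof of Theorem A(2) and A(3)

The next proposition is the main step. The use of this pullback goes back to Hinich [Hi].

**Proposition 11.** *Let C be PBW and α Koszul. Let p: A → Ω_αE be a split surjection of P-algebras, and let X be the pullback of B_αp along the unit η: E → B_αΩ_αE. Then Ω_αX → A is an h-equivalence.*

*Proof.* **Step 1: reduction to ι.** Let Ã be the pullback of p along ΩE → Ω_αE. Since B preserves pullbacks, X = BÃ ×_{BΩE} E. The maps Ã → A and ΩX → Ω_αX are h-equivalences by Lemmas 6 and 1(c). So we may assume α = ι.

**Step 2: the pullback.** Put Z = ΩE, Y = BZ and K = ker p. Choose a graded splitting A = Z ⊕ K. As a graded coalgebra, BA = Y × TK. So the pullback in graded coalgebras is E⋉K, with the map j = η × id to BA.

Comparing projections shows that χj = T(η⊕id) on E⋉K. Hence

λj = M(η,K)ρ.  (5)

Since η is split injective, Lemma 8 shows that j is injective.

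Give E⋉K the coderivation with πd = d_Eπ and νd = νd_{BA}j. By Lemma 9, j commutes with the coderivations. Injectivity of j then gives both the equation d² = ϑ and the universal property among C-coalgebras. So X = E⋉K. By Lemma 7, it suffices to prove that Ωj is an h-equivalence.

**Step 3: levels.** Define the level on Z as the number of cobar vertices. Give K level zero. Extend additively to Y = TZ, to BA = T(Z⊕K) and to ΩBA, giving the new factors from C and O level zero. Put ΩX in level zero. Then Ωj preserves levels.

The Z-component of the map b: TA → A raises the level by at most one. Its K-component cannot raise the level. So d_{BA} raises the level by at most one, and its top component d⁺ is a coderivation of type 0 with

T(p)d⁺ = d_Y⁺T(p) and νd⁺ = 0.

Thus χd⁺ and (id∘′(d_Y⁺⊕0))χ are coderivations along χ with the same projection to Y⊕K, so they are equal. The map ρ commutes with Leibniz extensions. Therefore λ is an isomorphism of complexes

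(BA,d⁺) ≅ M((Y,d_Y⁺),K).

On ΩBA, the top component of the differential is id∘′d⁺. By (5), for the top differentials, Ωj is obtained from

η: (E,0) → (Y,d_Y⁺)  (6)

by applying the good functors M(−,K) and O∘(−). By Lemmas 1(b) and 2, it remains to show that (6) is an h-equivalence.

**Step 4: contracting the cone of (6).** This cone is sE ⊕ (C̄∘Z) ⊕ Z. Its differential involves none of d_C, θ and d_E. It is defined, naturally, for every graded coalgebra E.

Let N count the factors from C̄, including the cobar vertices. The N-preserving part of the differential is the isomorphism

sE ⊕ C̄∘Z → E ⊕ s⁻¹C̄∘Z = Z.

Let h be its inverse, extended by zero. Every other term of the differential raises N. So u = dh + hd − 1 raises N, and it is natural in E.

If E is replaced by TE, then u does not raise the total weight, counting the weights in TE. That weight bounds N, so u is locally nilpotent. The cone for E embeds in the cone for TE, because Δ is split injective. So u is locally nilpotent for E too, and Lemma 1(a) applies. ∎

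**Proof of A(2).** Over a field, the mixed and Hurewicz structures agree. For existence we may therefore assume that C is PBW.

Given f: D → E, factor Ω_αf as a mixed cofibration i: Ω_αD → A followed by a split surjective quasi-isomorphism p: A → Ω_αE. Form X as in Proposition 11. Factor the induced map D → X as D → X′ → X by Proposition 10. Then:

* i′: Ω_αD → Ω_αX′ is a Hurewicz cofibration;
* Ω_αX′ → A is an h-equivalence under Ω_αD;
* hence Ω_αX′ → Ω_αE is a quasi-isomorphism.

We claim that i′ is a mixed cofibration. Both i and i′ are cofibrant and fibrant objects of the Hurewicz model category under Ω_αD. So there is an h-equivalence A → Ω_αX′ under Ω_αD. Factor it as a trivial Hurewicz cofibration l followed by a trivial Hurewicz fibration. Lifting i′ against the latter exhibits i′ as a retract of the mixed cofibration li. This proves the claim.

Thus f is a lifted cofibration followed by a lifted weak equivalence. If f has the right lifting property against lifted cofibrations, it is a retract of the second factor. The lifting theorem gives the model structure.

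In both structures, Ω_α creates weak equivalences, and the counit is a weak equivalence by Lemma 7. So a map Ω_αD → A is a weak equivalence exactly when its adjoint is. The adjunction is therefore a Quillen equivalence. ∎

**Proof of A(3).** The two structures have the same trivial cofibrations, hence the same fibrations. By Lemma 6, weak equivalences can be tested with Ω.

Let f: D → E be a fibration. Factor Ωf as ΩD → A → ΩE by Proposition 4, and form X by Proposition 11 for ι. The map D → X is split injective, because D → A is. It is a weak equivalence by Proposition 11. So it is a trivial cofibration, and f is a retract of X → E over E.

Let E′ → E be a weak equivalence, and put A′ = A ×_{ΩE} ΩE′. Then X ×_E E′ = BA′ ×_{BΩE′} E′. By Proposition 11, the map Ω(X ×_E E′) → ΩX is identified, up to h-equivalences, with A′ → A. This is a weak equivalence by Lemma 1(c). So X ×_E E′ → X is a weak equivalence, and so is its retract D ×_E E′ → D. ∎

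## 9. Proof of Corollary B

### The PBW property

Suspensions do not affect this property, so we omit them.

*Cofree cooperads*, rational or on 𝕊-free cogenerators. Let M(Y,V) be spanned by the trees in which every vertex lies below a V-leaf, and let ρ be the projection. The map χ sums over the ways of cutting off V-free upper subtrees that together contain all the Y-leaves. Exactly one term survives ρ: the one that cuts off the maximal V-free subtrees. So λ is an isomorphism. In the 𝕊-free case M is spanned by planar trees, so it is good.

*Coassociative coalgebras.* Let ρ project onto the words with no two adjacent Y-letters. Then λ groups the maximal Y-blocks of a word, which is an isomorphism.

*Cocommutative coalgebras over ℚ.* Let ρ project onto the monomials with at most one Y-letter. Then λ groups all the Y-letters, which is an isomorphism.

*Lie coalgebras over ℚ.* Let 𝕃 be the free Lie algebra functor. Consider the map

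Y ⊕ 𝕃(Sym(Y)⊗V) → 𝕃(Y⊕V)

given by the symmetrized adjoint action. The induced map 𝕃Y ⊕ 𝕃(Sym(𝕃Y)⊗V) → 𝕃(Y⊕V) is an isomorphism, by Lazard elimination and the classical PBW theorem. Dualize arity by arity and extend scalars.

*Units.* The Koszul duals of the unital associative and unital commutative operads have comonads Y ↦ T(Y ⊕ kv), where T is the coassociative or the Lie comonad [LG, §8]. Keep the same M, and precompose ρ with the map killing v. The new λ at Y is the old λ at Y ⊕ kv.

### The Koszul property

The operads in B(2) are Koszul over ℚ ([LV, Chapter 13], [LG, §8.4]). Quasi-isomorphisms of complexes of ℚ[𝕊ₙ]-modules are h-equivalences, and these survive extension of scalars.

For associative algebras, O = A∞ consists of the cellular chains on the associahedra, which are contractible.

In the unital associative case, O is generated by the nonempty words in an input letter x and the letter v, other than the word x. Let the level count occurrences of the generator [v]. Then d⁺ detaches a letter v from a longer word. Each tree containing v, other than [v] itself, gives a nonempty tensor product of contractible two-term complexes. By Lemma 1(b), A∞ ⊕ k[v] → O is an h-equivalence, as required. (See also [MT].)

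Finally let C = B_cP, which is cofree on W = sP ⊕ kv [LG, §4.1]. It satisfies (S) and is PBW. The operad O is spanned by W-labelled trees in which each inner edge is cut or uncut. Let the level count cobar vertices, so that d⁺ cuts one edge.

A tree with an inner edge gives a contractible complex. The contraction can be chosen equivariant: use the first inner edge in the planar case, and average in the rational case. By Lemma 1(b), the inclusion of the subcomplex

I ⊕ s⁻¹W = I ⊕ P ⊕ k·s⁻¹v

is an equivariant h-equivalence. Here d(s⁻¹v) = 1 − 1_P. So this subcomplex is the direct sum of P and a disk that φ kills. Hence C → P is Koszul.

In the Barratt–Eccles operads [BF], the simplices whose first vertex is the identity permutation span a nonsymmetric graded suboperad, whose symmetrization is the whole graded operad. So these operads and their Hadamard products with any operad are graded-planar (compare [LR]). Proposition 4 and Theorem A now give the corollary. ∎

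## 10. Proof of Theorem C

### (a)

Use the classical cobar construction ΩD = ⊕_{n≥1}(s⁻¹D)^{⊗n}. Let s⁻¹D = ℤ/2 ⊕ ℤ in degree 0, with zero coproduct and differential. Then ΩD is concentrated in degree 0.

Suppose the model structure exists, and let f: D′ → D be a cofibrant replacement. Then ΩD′ is projectively cofibrant, so W = s⁻¹D′ is degreewise free. On W, write the cobar differential as d₁ + d₂, with d₁: W → W and d₂: W → W⊗W.

Lift the first component of f to a: W₀ → ℤ, and let b: W₀ → ℤ be the second component. Since f is a dg coalgebra map, there are integer-valued functionals a′, u, u′ with

ad₁ = 2a′, bd₁ = 0, (a⊗b)d₂ = 2u, (b⊗a)d₂ = 2u′, (b⊗b)d₂ = 0.

Write [g₁|…|gₙ] for the tensor product functional supported on words of length n. Then

[a|b|b]d = 2e₀, where e₀ = [a′|b|b] + [u|b].

Hence e₀d = 0. Put

e = [a′|b|b|a] + [u|b|a].

Apart from (e₀d)⊗a, every term of ed contains ad₁ or (b⊗a)d₂. So e takes even values on boundaries.

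Since Ωf is a quasi-isomorphism, there are degree zero cycles x, y ∈ ΩD′ mapping to (1,0) and (0,1), and an element x′ with dx′ = 2x. The element

z = x′yyx − xyyx′

is a cycle of degree 1, hence a boundary.

Use a subscript 1 for components of word length one. Then a(x₁) is odd and b(y₁) = 1. Also d₁x′₁ = 2x₁, so a′(x′₁) = a(x₁). Since z has word length at least four,

e(z) = a′(x′₁)b(y₁)²a(x₁).

This is odd, a contradiction.

### (b)

Take k = ℤ, the coassociative cooperad, P = I and α = 0. Then Ω_α is the forgetful functor. Let V be the acyclic complex ℤ → ℤ → ℤ/2, whose first map is multiplication by 2.

The map V → 0 is a mixed trivial fibration, so B_αV would have to be acyclic. But its direct summand V⊗V has the homology of V⊗ℤ/2, up to a shift, and this is nonzero.

### (c)

Over ℤ, let C be the nonsymmetric cooperad in degree zero with basis 1, t in arity one and m, n in arity two. Its only nontrivial decomposition is

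n(x,y) ↦ 2m(x,ty).

Take α = ι. Regard the complex V of (b) as a trivial O-algebra, and let E = ℤe be the trivial coalgebra. If the model structure existed, X = E × BV → E would be a trivial fibration.

Grade Y = B(E⊕V) by the number of V-letters. The natural map X → Y lands in the equalizer (4). The part of this equalizer with no V-letter is E. The part with one V-letter is

X₁ = V ⊕ t(V) ⊕ m(V,e) ⊕ m(e,V) ⊕ n(e,V) ⊕ n(₂V,e),

where ₂V = ℤ/2 is the 2-torsion subcomplex of V. The formulas for Y make E ⊕ X₁ a coalgebra, and its inclusion into Y factors through X.

Let Q be the part of Ω(E⊕X₁) that is linear in X₁. It embeds in ΩY, because O and E are degreewise free. The map ΩX → ΩY, followed by projection to the part with one V-letter, lands in Q. So Q is a retract of ΩX, and it maps to zero in ΩE. It would therefore be acyclic.

The first five summands of X₁ give a subcomplex of Q of the form (a complex of free abelian groups)⊗V, which is acyclic. The quotient is U⊗ℤ/2, where U is the part of O∘(E⊕ℤ) linear in ℤ, with the differential of O. The identity operation splits off a copy of ℤ from U. So Q is not acyclic, a contradiction.

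### (d)

Over k = 𝔽₂, let C̄ be concentrated in degree zero and 𝕊-free on t of arity one and m, n of arity three. Its only nontrivial decomposition is

n(x,y,z) ↦ m(x,y,tz) + m(y,x,tz).

Take α = ι. The operad O is graded-planar, hence admissible. Let E = k be the trivial coalgebra, and let V be the disk on k, regarded as a trivial algebra.

If the model structure existed, E × BV → E would be a weak equivalence. It would then be a quasi-isomorphism, by Proposition 5 and Ken Brown's lemma applied to the augmentation O → I.

The field case of Lemma 8 uses only the exactness of C(n)⊗_{𝕊ₙ}(−), so this product is E⋉V. Its part with two V-letters consists of five copies of V⊗V and one copy of (V⊗V)^{𝕊₂}. This direct summand maps to zero in E. It has odd total dimension, namely 23, so it is not acyclic. This is a contradiction. ∎
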